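\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\fa}{\mathfrak{a}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Arcs of size $q+1$ in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q\geq 27$ be a power of $3$. We prove that every arc of size $q+1$ in $\mathbb{P}^{k-1}(\F_q)$ is a normal rational curve if $q/3+2\leq\min\{k,q+1-k\}\leq (q-5)/2$. Together with a theorem of Han and Duan, this answers Segre's second problem in characteristic three for all but at most seven values of $k$ over each field. Previously, $q/3$ values of $k$ were open for each $q\geq 81$.
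\end{abstract}

\section{Introduction}

An arc of rank $k$ is a set of points of $\mathbb{P}^{k-1}(\F_q)$, no $k$ of which lie in a hyperplane. Arcs are among the oldest objects of finite geometry, and they are equivalent to linear maximum distance separable (MDS) codes. The basic example is the set of $q+1$ rational points of a normal rational curve, which corresponds to an extended Reed--Solomon code.

In 1955, Segre \cite{Se} asked how large an arc can be, and for which $k$ and $q$ every arc of size $q+1$ is a normal rational curve. The first question became the MDS conjecture. Ball \cite{Ba} proved it over prime fields, and a proof for all fields has recently been given by Chen, Huang, Wu and Zhang \cite{CHWZ}. As for the second question, the only known exception with $q$ odd is Glynn's arc in $\mathbb{P}^4(\F_9)$ \cite{Gl}. Ball and Lavrauw \cite[Conjecture 22]{BL} conjectured that there is no exception with $6\leq k\leq q-5$.

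Han and Duan settled the second question for even $q\geq 2^{15}$ \cite{HD2} and in every characteristic $p\geq5$ \cite{HD}. For $p=3$, their theorem requires $\min\{k,q+1-k\}\leq q/3$. The case $q=27$ is known \cite{CK}, so the ranks $q/3<k\leq 2q/3$ with $q=3^h\geq81$ remained open. Here we prove uniqueness for
\begin{equation}\label{range}
q/3+2\leq\min\{k,q+1-k\}\leq (q-5)/2
\end{equation}
(see Theorem \ref{main}). This does not quite complete the classification. The two ranks $q/3+1$ and $2q/3$, and the five ranks with $|2k-q-1|\leq 4$, are not covered.

From \cite{CHWZ} we take a pair of Frobenius identities, an exactness lemma for Koszul complexes, and the device of polarizing a Koszul cycle in a second vector variable. These tools lead there to a contradiction at length $q+2$. At length $q+1$ there is no contradiction, and we extract two positive statements instead: long products of the coordinate forms lie in the ideal of cubes, and the squares of these forms have linear syzygies. The coefficients of such a syzygy play the role of tangent lines, and they allow us to reconstruct the curve.

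Section 2 collects some facts on MDS codes and Koszul complexes. In Section 3, the two statements above are proved. Section 4 contains the classification, and Section 5 gives examples.

\medskip
\noindent\textbf{Notation}
\begin{itemize}
\item $\F=\F_q$, where $q=3m$ and $m\geq 9$ is a power of $3$.
\item $E$ is a set of $n=q+1$ labels. We write $J+i$ and $J-i$ for adding and removing a label.
\item For a code $\C\subseteq\F^E$ and $J\subseteq E$, $\C_J$ is the subcode of words vanishing on $J$. It is also regarded as a code on $E\setminus J$.
\item An MDS code is \emph{classical} if its arc lies on a normal rational curve.
\item For linear forms $X_i$, we put $X_J=\prod_{i\in J}X_i$.
\end{itemize}

\section{Preliminary results}

In an MDS code of dimension $r$, any $r$ coordinate forms are independent. Hence a subcode of dimension $d\geq1$ has at most $r-d$ common zeros. Moreover, the squares of any $2r-1$ coordinate forms are independent, since a product of two words separates one label from $2r-2$ others. These facts will be used without further mention.

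A \emph{tree of depth $s$} is a nonempty family of sequences of $s$ distinct labels in which every proper initial segment has at least two continuations by one label. The underlying sets of the sequences are its \emph{leaves}.

\begin{lem}\label{cauchy}
Let $\C$ be an MDS code of dimension $r\geq2$ and codimension at least $2$, with generator matrix $[I\mid U]$.
\begin{enumerate}
\item[\rm(i)] $\C$ is classical if and only if the entrywise inverse of $U$ has rank $2$. In particular, being classical is invariant under duality and under field extension.
\item[\rm(ii)] If $s\leq r-3$ and $\C_J$ is classical for every leaf $J$ of a tree of depth $s$, then $\C$ is classical.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the criterion of Roth and Lempel \cite{RL}; see also \cite[Section 2]{HD}. Part (ii) is a standard projection argument (cf.\ \cite{KM}). It suffices to treat $s=1$. Suppose that $\C_a$ and $\C_b$ are classical, and put $a,b$ in the identity block. The entrywise inverse of $U$ has rank $2$ after deleting row $a$, after deleting row $b$, and after deleting both. Hence it has rank $2$.
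\end{proof}

\begin{lem}\label{koszul}
Let $(X_i)_{i\in T}$ and $(V_i)_{i\in T}$ be linear forms in $R$ variables $x$ and $S$ variables $v$, respectively. Assume that any $R$ or fewer of the $X_i$, and any $S$ or fewer of the $V_i$, are independent. Consider the Koszul complex with $D\varepsilon_i=X_iV_i$. Let $\omega=\sum\omega_I\varepsilon_I$ be a closed $t$-form with coefficients of bidegree $(a,b)$, where $t\geq1$ and $|T|\leq R+S+t-2$.
\begin{enumerate}
\item[\rm(i)] If $a,b>0$, then $\omega$ is a boundary.
\item[\rm(ii)] If $b=0$, then $\varphi=(X_I\omega_I)_I$ belongs to $\F[x]\otimes\bigwedge^t Y$, where $Y\subseteq\F^T$ is the space of linear relations among the $V_i$. If in addition $a<S$, then $\omega=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is \cite[Lemma 4.2]{CHWZ}. The first assertion of (ii) restates $D\omega=0$. Put $c=|T|-S-t+1\leq R-1$. If $c\leq0$, then $\bigwedge^tY=0$. Otherwise, let $J$ be a $c$-set disjoint from $I$. On the subspace $X_j=0$ $(j\in J)$, we have $\varphi\in\bigwedge^tY_J=0$, so $\omega_I$ vanishes there.

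Now a nonzero form vanishing on all $c$-fold intersections of $N$ hyperplanes in general position has degree at least $N-c+1$. Indeed, by induction on $c$, a form of smaller degree would vanish on all $N$ hyperplanes. Taking $N=|T|-t$ gives the result.
\end{proof}

\begin{lem}\label{count}
Let $W$ be a vector space of dimension $R$. Let $X_i\in W$ be at least $2R-1$ vectors, any $R$ of which are independent. Let $I\subseteq\operatorname{Sym}^2W$ be a subspace containing all $X_i^2$, and put $W_i=\{y\in W: yX_i\in I\}$. If $\dim I\leq 2R-1+g$ with $0\leq g\leq R-3$, then $\dim W_i\geq3$ for at most $3g$ labels $i$.
\end{lem}

\begin{proof}
We use induction on $g$. Suppose that $\tau=\dim W_a\geq3$, and work modulo $X_a$. Then $\dim I$ drops by $\tau$, so the hypotheses hold for $R-1$ and $g'=g-\tau+2$. Here $g'\geq0$ by the independence of squares. In particular $\tau<R$, and $W_a$ contains at most $\tau$ of the $X_i$. If $X_i\notin W_a$, then $X_a\notin W_i$, and $W_i$ injects into the quotient. The number in question is therefore at most $\tau+3g'\leq3g$.
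\end{proof}

\section{The syzygies of an arc}

From now on, $\X\subseteq\F^E$ is an MDS code of dimension $\ell$, and $\Theta=\X^\perp$ has dimension $k=n-\ell$. Put $\alpha=k-m$ and $\beta=\ell-m$, so that
\begin{equation}
\alpha+\beta=m+1,\qquad k=2\alpha+\beta-1,\qquad \ell=\alpha+2\beta-1.
\end{equation}
\emph{We assume that $\alpha\geq3$ and $\beta\geq2$.}

Let $X_i=\sum_\nu c_{i\nu}x_\nu$ be the coordinate forms on $\X$, and put
\[
\fa=(x_1^3,\dots,x_\ell^3),\qquad \pi_K=\prod_{i\notin K}X_i.
\]
Let $\Y$ and $\V$ be the codes obtained by cubing all entries of the words of $\X$ and $\Theta$. Let $V_i$ be the coordinate forms on $\V$. Since $\V=\Y^\perp$ and $3m=q$, we have the polynomial identities of \cite[(4.1)]{CHWZ}:
\begin{equation}\label{frob}
\sum_iX_i^3V_i=0,\qquad \sum_iX_iV_i^m=0.
\end{equation}
Thus $(\sum X_i^2\varepsilon_i)\wedge(\sum V_i^{m-1}\varepsilon_i)$ is closed, and it is a boundary by Lemma \ref{koszul}. Taking the coefficient of $\varepsilon_a\varepsilon_b$, we obtain $1$-forms $U^{ab}=-U^{ba}$ on the labels $E-a-b$, of bidegree $(1,m-2)$, such that
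\begin{equation}\label{Uab}
DU^{ab}=X_a^2V_b^{m-1}-X_b^2V_a^{m-1}.
\end{equation}

Let $T\subseteq E$ with $S=|T|-\ell\geq2$. For $J\subseteq T$ with $|J|<\ell$, let $\K(T,J)$ be the Koszul complex on the labels $T\setminus J$, with $x\in\X_J$ and $v\in\V_{E\setminus T}$. Lemma \ref{koszul} applies to it for all $t\geq2$. Put $\K(T)=\K(T,\emptyset)$.

We need a version of $\K(T)$ with two vector variables. The following one is a variant of the complex in \cite[Section 5]{CHWZ}, in which the linear relations are resolved. For $i\in T$ and $1\leq\nu\leq\ell$, take independent commuting variables $L_i,V_i$ and exterior variables $e_i,\eta'_\nu,\eta_\nu$. Let $\N$ be the $\F[x]$-span of the monomials in which each factor $e_i$ is accompanied by a factor $L_i$ or $V_i$. Define a derivation $\Delta$ and an element $\A$ of $\N$ by
\begin{gather*}
\Delta e_i=X_i,\qquad \Delta\eta'_\nu=\sum_ic_{i\nu}^3L_i,\qquad \Delta\eta_\nu=\sum_ic_{i\nu}^3V_i,\\
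\A=\sum_iX_i^2L_ie_i-\sum_\nu x_\nu^3\eta'_\nu .
\end{gather*}
Then $\Delta^2=0$, $\Delta\A=0$ and $\A^2=0$. The \emph{degree} of a monomial is $(t,w,s,u)$. Here $t$ is the exterior degree, and $w,s,u$ are the total degrees in $(x,e)$, $(L,\eta')$, $(V,\eta)$, respectively. The map $\Delta$ lowers $t$ by one and preserves $w,s,u$. The element $\A$ has degree $(1,3,1,0)$.

Setting $\eta'=0$ and restricting $(L_i)$ to $\V_{E\setminus T}$ gives a quotient $\M=\M(T)$ of $\N$. The map $\N\to\M$ is a quasi-isomorphism, because $\N$ is free over $\F[L]$ and the $\Delta\eta'_\nu$ are independent linear forms.

For $u<\ell$, filter $\M$ by the degree $g$ in the variables $V_i$. The graded piece attached to a monomial in the $V_i$, with support $J$, is the Koszul complex on $X_i$ $(i\in J)$ and $X_iL_i$ $(i\notin J)$, tensored with $\bigwedge^{u-g}(\eta)$. Setting $X_i=e_i=0$ for $i\in J$, and $\varepsilon_i=L_ie_i$ otherwise, gives a quasi-isomorphism onto
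\begin{equation}\label{piece}
\K(T,J)\otimes\textstyle\bigwedge^{u-g}(\eta).
\end{equation}
On \eqref{piece}, $\A$ acts as $\sum X_i^2\varepsilon_i$. The degree $(t,w,s,u)$ corresponds to $t'$-forms of bidegree $(w-t',s-t')$, where $t'=t-u+g$. By Lemma \ref{koszul}, the piece has no homology in this degree if
\begin{equation}\label{van}
2\leq t'<w\qquad\text{and}\qquad (s\neq t'\ \text{ or }\ w-t'<S).
\end{equation}
The component with $g=0$ of an element of $\M$ is called its \emph{leading part}.

As far as $\Delta$ is concerned, the roles of $(L,\eta',s)$ and $(V,\eta,u)$ can be exchanged. We call the result the \emph{second filtration}. It identifies the homology of $\N$ for $s=0$ with that of $\K(T)$. For $s\leq2$, $t=s+1<w\leq6$ and $S\geq5$, the pieces with $g\geq1$ satisfy \eqref{van}. In these degrees we therefore have an injection
\begin{equation}\label{inj}
H_{s+1}(\N)\hookrightarrow H_1(\K(T))\otimes\textstyle\bigwedge^s(\eta'),
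\end{equation}
under which $\A$ acts as $-\sum x_\nu^3\eta'_\nu$.

\begin{prop}\label{polar}
Suppose that $S\geq m+1$. Let $j\in\{0,1\}$ and $2-j\leq d\leq m-1$. Let $\kappa\in H(\N)$ be a nonzero class of degree $(j+1,j+2,j,d)$ with $\A\kappa=0$. Let $0\leq u\leq d$ satisfy
\[
2d+j-\ell\leq u\leq S-d-1,\qquad 3\nmid\binom{d-j}{d-u}.
\]
Then $\A\M$ contains a closed element $\Omega$ of degree $(2d+j,\,3d+j+2,\,2d+j-u,\,u)$ whose leading part is nonzero. Moreover, $u\geq S-d-2$.
\end{prop}

\begin{proof}
The algebraic group $GL_2$ acts on $(\N,\Delta)$ through the pairs $(L_i,V_i)$ and $(\eta'_\nu,\eta_\nu)$. Let $\mathsf E^{(r)}$ be the coefficient of $z^r$ in the substitution $V\mapsto V+zL$, $\eta\mapsto\eta+z\eta'$. Define $\mathsf F^{(r)}$ symmetrically. Note that $\mathsf E^{(r)}$ commutes with $\A$.

We have $\mathsf F^{(r)}\kappa=0$ for $r>0$. This is clear if $r>j$. If $r=j=1$, the class has degree $(2,3,0,d+1)$ and vanishes by Lemma \ref{koszul}. Thus $\kappa$ is a lowest weight vector, and $\mathsf F^{(r)}\mathsf E^{(r)}\kappa=\binom{d-j}{r}\kappa$. Hence $\mathsf E^{(d-u)}\kappa\neq0$.

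Starting with a cycle $\Lambda_0$ representing $\kappa$, we solve
\begin{equation}\label{chain}
\Delta\Lambda_i=-\A\Lambda_{i-1}
\end{equation}
for all $i\geq1$ with $2i+j\leq u+1$. The right side is closed, of degree $(j+2i,\,j+2+3i,\,j+i,\,d)$. For $i=1$, it is a boundary by hypothesis. For $i\geq2$, the pieces of the second filtration have $2\leq t'=i+g<w$. If $t'=d$, then $w-t'\leq(d+7)/2<S$. So \eqref{van} applies.

Apply $\mathsf E^{(d-u)}$ to these elements and pass to $\M$, keeping the names $\Lambda_i$. Now $\A\Lambda_{i-1}$ has degree $(j+2i,\,j+2+3i,\,d+j-u+i,\,u)$. For $2i+j\geq u+2$, the pieces \eqref{piece} have $2\leq t'<w$ and $s-t'=d-i-g$. If $s=t'$, then
\[
w-t'=d+u+2-2g\leq S+1-2g.
\]
Thus \eqref{van} holds unless $g=0$ and $i=d$. Consequently, \eqref{chain} can be solved for all $i<d$. Put $\Omega=\A\Lambda_{d-1}$.

Suppose that the leading part of $\Omega$ is zero. Then $\Omega$ is a boundary. Since $t\leq s+u$ on $\M$, with equality for $\Omega$, this means that $\Omega=0$. So $\sum_{i<d}\Lambda_i$ is a cycle, in position $\tau=j+1$, of the complex with differential $\Delta+\A$ and terms
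\[
\bigoplus_{i\in\mathbb Z}\M_{(\tau+2i,\ j+2+3i,\ d+j-u+i,\ u)}.
\]

We claim that this complex is exact at $\tau=j+1$. All terms are finite dimensional. So we may filter by $g$, pass to the complexes \eqref{piece}, and filter these by the degree $s-t'$ of their coefficients. What remains is multiplication by $\sum X_i^2\varepsilon_i$. The $X_i^2$ generate an ideal of depth $\ell-|J|$, so this is exact for $t'<\ell-|J|$. At $\tau=j+1$, the inequality $t'\leq s$ forces $i\leq d-g-1$. Hence
\[
t'\leq 2d+j-u-g-1<\ell-|J|,
\]
which proves the claim.

It follows that $\Lambda_0=\Delta\Xi+\A\Xi'$, where $\Xi'$ is closed with $t=j$ and $w=j-1$. If $j=0$, then $\Xi'=0$. If $j=1$, then $\Xi'$ is a boundary, since for $w=0$ the complex $\M$ is the Koszul complex of independent linear forms. In both cases $\Lambda_0$ is a boundary, contrary to $\mathsf E^{(d-u)}\kappa\neq0$.

Finally, the leading part of $\Omega$ consists of closed forms of bidegree $(d+u+2,0)$. So $d+u+2\geq S$ by Lemma \ref{koszul}(ii).
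\end{proof}

\begin{lem}\label{sharp}
For each $b\in E$, there are at least $k$ labels $a\neq b$ such that $X_a^3V_b^{m-2}$ is not in the ideal $I_b=(X_iV_i:i\neq b)$ of the polynomial ring of $\X\times\V$.
\end{lem}

\begin{proof}
Multiplying \eqref{Uab} by $X_a$ shows that $\fa V_b^{m-1}\subseteq I_b$. Let $d$ be minimal with $\fa V_b^d\subseteq I_b$, so that $1\leq d\leq m-1$. The map $a\mapsto X_a^3V_b^{d-1}\bmod I_b$ is a nonzero vector-valued word of $\Y$, and so it has at least $k+1$ nonzero entries. It suffices to show that $d=m-1$.

We work in the Koszul complex on the labels $E-b$, with $v\in\V$. Lemma \ref{koszul} applies to it with $t=1$. Write $x_\nu^3V_b^d=D\Gamma_\nu$. Restricting $\Gamma_\nu$ to $V_b=0$ gives a class $\gamma_\nu\in H_1(\K(T))$, where $T=E-b$. If all $\gamma_\nu$ were zero, we could choose all $\Gamma_\nu$ divisible by $V_b$, against the minimality of $d$.

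For $a\in T$, the form $\sum_\nu c_{a\nu}^3\Gamma_\nu$ becomes closed on setting $X_a=\varepsilon_a=0$. It is then a boundary, again by Lemma \ref{koszul} with $t=1$. Hence $\sum_\nu c_{a\nu}^3\gamma_\nu$ maps to zero in $H_1(\K(T,\{a\}))$. These maps form the connecting homomorphism of the second filtration for $s=1$. Therefore $\sum\eta'_\nu\gamma_\nu$ is the image under \eqref{inj} of a class $\kappa\neq0$ of degree $(2,3,1,d)$. The forms $x_\mu^3\Gamma_\nu-x_\nu^3\Gamma_\mu$ are closed, hence boundaries. So $\A\kappa=0$ by \eqref{inj}.

Suppose that $d=m-1-i$ with $i\geq1$. Here $S=k-1$, so Proposition \ref{polar} shows that
\begin{equation}\label{interval}
3\mid\binom{d-1}{r}\qquad\text{whenever}\quad 0\leq r\leq d-1,\quad \alpha-3-2i\leq r\leq\alpha-4+i,
\end{equation}
where $r$ stands for $u-1$. The last interval contains $3i$ integers, and it meets $[0,d-1]$ because $3\leq\alpha\leq m$.

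Let $3^e$ be the least power of $3$ exceeding $i+1$. By Lucas' theorem, $\binom{d-1}{r}$ is prime to $3$ for $r=3^es$ and $r=3^es+3^e-2-i$, where $0\leq s<m/3^e$. These values include $0$ and $d-1$. Consecutive ones differ by $i+2$ or by $3^e-2-i\leq2i+1$, hence by at most $3i$. This contradicts \eqref{interval}.
\end{proof}

By \eqref{Uab}, the restriction of $U^{ab}$ to $V_a=V_b=0$ defines a class $\kappa_{ab}\in H_1(\K(E-a-b))$.

\begin{lem}\label{good}
We have $\fa\kappa_{ab}=0$. For each $b$, there are at least $k$ labels $a$ with $\kappa_{ab}\neq0$.
\end{lem}

\begin{proof}
Suppose that $\kappa_{ab}=0$. Then on $V_a=0$ the form $U^{ab}$ is divisible by $V_b$ modulo boundaries. By \eqref{Uab}, we get $X_a^2V_b^{m-2}\in I_b+(V_a)$, and so $X_a^3V_b^{m-2}\in I_b$. The second assertion thus follows from Lemma \ref{sharp}.

For distinct $a,b,c$, let $\sigma(c,a,b)$ be the image of $X_c^2\kappa_{ab}$ in $H_1(\K(E-a-b-c))$. On setting $V_a=V_c=\varepsilon_a=\varepsilon_c=0$, the form $X_c^2U^{ab}-X_a^2U^{cb}$ becomes closed. It is then a boundary, by Lemma \ref{koszul} with $n-3$ labels, $R=\ell$ and $S=k-2$. Hence $\sigma$ is symmetric in its first two arguments. It is antisymmetric in the last two, so $\sigma=0$.

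Thus $X_c^2\kappa_{ab}$ has a representative $h\varepsilon_c+V_c\gamma$, where $\gamma$ does not involve $\varepsilon_c$. As it is closed, $D\gamma=-X_ch$. Therefore $X_c(h\varepsilon_c+V_c\gamma)=D(\varepsilon_c\gamma)$, that is, $X_c^3\kappa_{ab}=0$. These cubes generate $\fa$.
\end{proof}

A \emph{syzygy avoiding $Z$} is a family of linear forms $\lambda_i$ on $\X$ with $\sum\lambda_iX_i^2=0$, such that $\lambda_i=0$ for $i\in Z$ and some $\lambda_i$ is not a multiple of $X_i$.

\begin{thm}\label{structure}
\begin{enumerate}
\item[\rm(a)] If $|K|<\alpha$, then $\pi_K\in\fa$.
\item[\rm(b)] There is a tree of depth $\alpha$ such that, for each leaf $Z$, there is a syzygy avoiding $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\kappa_{ab}\neq0$, $T=E-a-b$ and $c\in\{0,1\}$. By Lemma \ref{good} and \eqref{inj}, we have $\A\kappa_{ab}=0$. Apply Proposition \ref{polar} with $j=0$, $d=m-1$ and $u=\alpha-3+c$. All the coefficients $\binom{m-1}{r}$, $0\leq r\leq m-1$, are prime to $3$, so the hypotheses hold.

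The resulting element $\Omega$ has $t=s+u$. Hence it is a polynomial in $x$, the $L_ie_i$, the $V_ie_i$ and $\eta$. Write
\[
\Omega=\Omega_0+\sum_iV_ie_i\Omega_i+(\text{terms with }g\geq2).
\]
Let $\iota_i$ be the contraction $\eta_\nu\mapsto c_{i\nu}^3$. The coefficient of $V_i$ in $\Delta\Omega=0$ gives
\begin{equation}\label{stair}
X_i\Omega_i+\iota_i\Omega_0\equiv0\pmod{e_i}.
\end{equation}

Setting $L_i=0$ and taking the coefficient of $V_ie_i$ defines a map $\M(T)\to\M(T-i)$. It commutes up to sign with $\Delta$ and with $\A$. It takes $\Omega$ to an element whose leading part is $\Omega_i$. Apply these maps successively for labels $i_1,\dots,i_u$ such that $\iota_{i_u}\cdots\iota_{i_1}\Omega_0\neq0$. At each step there are at least $k-1$ choices, since $i\mapsto\iota_i\omega$ is a vector-valued word of $\Y|_T$.

Put $Z=\{b,a,i_1,\dots,i_u\}$, so that $|Z|=\alpha-1+c$. We arrive at a closed $(\ell-c)$-form $\omega$ of bidegree $(m+1,0)$ in $\K(E\setminus Z)$, which is a multiple of $\sum X_i^2\varepsilon_i$. Let
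\[
\varphi\in\F[x]\otimes\textstyle\bigwedge^{\ell-c}\Y
\]
be attached to $\omega$ by Lemma \ref{koszul}(ii). It has degree $|E\setminus Z|$. By \eqref{stair}, each step contracts the corresponding element, deletes one coordinate of $\Y$ and divides by $X_i$. Deleting these coordinates is injective on $\Y$, so $\varphi\neq0$.

(a) Let $c=0$. Then $\varphi$ is a single polynomial, divisible by every $X_i$ with $i\notin Z$. So it is a nonzero multiple of $\pi_Z$. Since $\omega_I\in(X_i^2:i\in I)$, we get $\pi_Z\in\fa$. Hence $\pi_K\in\fa$ for every initial segment $K$ of the sequences $(b,a,i_1,\dots,i_u)$. A proper initial segment of length $r$ has at least $k-r$ continuations.

Let $1\leq s<\alpha$, and assume (a) for sets of size less than $s$. The ideal $\fa$ is stable under derivations. Differentiating $\pi_J$ in a direction $\xi\in\X$ gives
\begin{equation}\label{theta}
\sum_{i\notin J}\xi_i\pi_{J+i}\in\fa\qquad\text{whenever }\pi_J\in\fa.
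\end{equation}
Regard $\pi_K\bmod\fa$ as a symmetric function of $s$ labels, equal to zero when two of them coincide. By \eqref{theta}, it is a vector-valued word of $\Theta$ in each variable. Suppose that it vanishes on all sets containing $J+i$, for $k-|J|$ labels $i\notin J$. Together with $J$, these labels give $k$ zeros, so it vanishes on all sets containing $J$. Descending along the initial segments, we find that it vanishes identically.

(b) Let $c=1$, and identify $\bigwedge^{\ell-1}\Y$ with $\Y^*$. Let $Y_i\in\Y^*$ be the coordinate forms. For $i\notin Z$, the restriction of $\varphi$ to $X_i=0$ is $\psi_iY_i$ for a polynomial $\psi_i$. The $Y_i$ are pairwise independent, so $\psi_i$ is divisible by $\pi_{Z+i}$. Comparing degrees, we obtain
\[
\varphi=\sum_{i\notin Z}\lambda_i\pi_{Z+i}Y_i
\]
with linear forms $\lambda_i$. Here a remainder in $\pi_Z\Y^*$ has been absorbed into the $\lambda_i$.

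The equation $(\sum X_i^2\varepsilon_i)\omega=0$ says that $\varphi$ vanishes at the vector $(X_i^3)_i$. That is, $\sum\lambda_iX_i^2=0$. If each $\lambda_i$ were a multiple of $X_i$, then $\varphi/\pi_Z$ would be a constant functional vanishing at $(X_i^3)_i$, hence zero.
\end{proof}

\section{Classification}

Let $p$ be the least size of a set $K$ with $\pi_K\notin\fa$. Theorem \ref{structure} gives $p\geq\alpha$. Put $r=\beta+p-\alpha$. For $|K|=p$ and a form $h$ of degree $r$, let
\[
f_K(h)=\text{the coefficient of }(x_1\cdots x_\ell)^2\text{ in }\pi_Kh .
\]
Set $f_K=0$ if $K$ is a list with a repeated label. These functionals are not all zero. By the minimality of $p$ and \eqref{theta},
\begin{equation}\label{fK}
\begin{gathered}
f_K\text{ kills the multiples of }X_i^2\ (i\in E)\text{ and of }X_a\ (a\in K),\\
\text{and }f_K\text{ is a word of }\Theta\text{ in each label of }K.
\end{gathered}
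\end{equation}
Up to nonzero factors, the nonzero numbers $f_K(X_L)$ are the largest nonvanishing subpermanents of systematic generator matrices. Linear relations among such subpermanents were used by Yu \cite{Yu}.

\begin{lem}\label{flag}
Let $P(K,L)$ be a nonzero function of $s+t$ labels, with $t\geq1$, which vanishes when two labels coincide. Suppose that it is symmetric in the $s$ labels of $K$ and a word of $\Theta$ in each of them. Suppose also that it is symmetric in the $t$ labels of $L$ and a word of $\X$ in each of them. Then these words of $\X$ span a space of dimension at least $s+t$.
\end{lem}

\begin{proof}
Nonzero words of $\X$ and $\Theta$ have weights at least $k+1$ and $\ell+1$. So their supports share at least two labels. If $s>0$, take such a label $a$ for two words of $P$. The words of $\X$ with $a\in K$ span a nonzero subspace, which is proper because they vanish at $a$. If $s=0$ and $t>1$, fix a label of $L$ in the same way. The result follows by induction.
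\end{proof}

\begin{prop}\label{beta2}
If $\beta=2$, then $\X$ is classical.
\end{prop}

\begin{proof}
Lemma \ref{flag}, applied to $f_K(X_L)$, gives $p+r\leq\ell=\alpha+3$. So $p=\alpha$ and $r=2$. If $f_K\neq0$, then by \eqref{fK} it is a conic through the plane arc of $\X_K$. Again by \eqref{fK}, these sets $K$ are the leaves of a tree. Apply Lemma \ref{cauchy}.
\end{proof}

Let $(\lambda_i)$ be a syzygy avoiding an $\alpha$-set $Z$. Polarization gives
\begin{equation}\label{tri}
\sum_i\bigl(\lambda_i(x)\xi_i\xi'_i+\lambda_i(\xi)x_i\xi'_i+\lambda_i(\xi')x_i\xi_i\bigr)=0\qquad(x,\xi,\xi'\in\X).
\end{equation}
In this section, $x_i$ denotes the $i$-th entry of a word $x$. Identity \eqref{tri} is unaffected by adding a multiple of $X_i$ to $\lambda_i$.

We call the syzygy \emph{tangential} if every $f_K$ kills the multiples of every $\lambda_iX_i$. We shall also use the following consequence of $2(k+1)>n-(m-2)$:
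\begin{equation}\label{two}
\begin{gathered}
\text{two nonzero words of }\X\otimes\overline{\F}\text{ with }m-2\text{ common zeros}\\
\text{cannot have disjoint supports.}
\end{gathered}
\end{equation}

For $|A|<r$, let $\C(A)\subseteq\X$ be the span of the words $i\mapsto f_K(X_AX_ih)$, for all $K$ and $h$.

\begin{lem}\label{step}
Suppose that $(\lambda_i)$ is tangential, $A\cap Z=\emptyset$, $|A|\leq r-2$ and $\C(A)\neq0$. Then, for some $i$, the forms $X_i$ and $\lambda_i$ are independent on $\C(A)$.
\end{lem}

\begin{proof}
Suppose not. Let $B$ be the set of common zeros of $\C(A)$ outside $A\cup Z$. Since $\lambda_i$ vanishes on $\C(A)$ for $i\in A\cup Z$, we have
\begin{equation}\label{stall}
\xi\in\C(A),\quad i\notin B,\quad \xi_i=0\quad\Longrightarrow\quad\lambda_i(\xi)=0.
\end{equation}

By Lemma \ref{flag}, the support of $\C(A)$ has more than $k+\alpha$ labels. A nonzero word of $\Theta$ has fewer than $k$ zeros. So we can choose $K$ disjoint from $B\cup Z$ with $f_K(X_A\,\cdot)\neq0$. Next choose $L\supseteq A$, of size $r-2$ and disjoint from $Z$, such that the quadric $Q=f_K(X_L\,\cdot)$ is nonzero. Then $U=K\cup L$ is disjoint from $B\cup Z$, and $|U|=p+r-2\geq m-1$.

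The quadric $Q$ kills all $X_i^2$, so it has rank at least $3$ by \eqref{two}. Its image is a subcode of $\C(A)$ vanishing on $U\cup B$. Therefore
\begin{equation}\label{size}
|U|+|B|\leq\ell-3,\qquad |B|\leq\beta-2.
\end{equation}

Let $U'$ be obtained by adding to $U$ two labels outside $U\cup B\cup Z$. Put $H=E\setminus(U'\cup Z)$, so that $|H|\leq\ell-1$. We claim that
\begin{equation}\label{vertex}
\lambda_i(x)=0\qquad(i\in H,\ x\in\X_H).
\end{equation}
Take $\xi\neq0$ in the image of $Q$ vanishing on $U'$. By \eqref{stall}, identity \eqref{tri} becomes $\sum_{i\in H}\lambda_i(x)\xi_i\xi'_i=0$ for all $\xi'$. This proves \eqref{vertex} when $\xi_i\neq0$. If $i\in H$ and $\xi_i=0$, choose a word $\xi'$ with $\xi'_i=1$ which vanishes at all other zeros of $\xi$. Then \eqref{tri} for $(x,\xi',\xi')$ reads $\lambda_i(x)=0$.

Fix $i\notin U\cup Z$. Since $|U\cup Z|\geq k-1$, the codes $\X_H$ with $i\in H$ span $\X_{B+i}$. Let $W$ be the span of the $X_j$ with $j\in B$. By \eqref{vertex}, after adding a multiple of $X_i$, we have $\lambda_i\in W$.

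Now observe the following. If \eqref{tri} involves only labels whose forms $X_i$ are independent, then each $\lambda_i$ is a multiple of $X_i$. To see this, take $\xi=\xi'$ dual to $X_i$ and $x_i=0$. On $\X_B$, only the labels of $U$ are involved, and \eqref{size} applies. So we may assume that $\lambda_i\in W$ for all $i$.

For $\xi,\xi'\in\X_B$, identity \eqref{tri} now reads $\sum_{i\notin B\cup Z}\lambda_i(x)\xi_i\xi'_i=0$. The number of terms is $\ell+m-|B|<2(\ell-|B|)$, so $\lambda_i=0$ for $i\notin B$. By the observation, the remaining $\lambda_i$ are multiples of $X_i$. This contradicts the definition of a syzygy.
\end{proof}

\begin{prop}\label{caseI}
If there is a tangential syzygy avoiding an $\alpha$-set, then $\X$ is classical.
\end{prop}

\begin{proof}
For the label $i$ of Lemma \ref{step}, we have $i\notin Z$. Moreover, $\C(A+i)$ is a nonzero subcode of $\C(A)$ on which $X_i$ and $\lambda_i$ vanish. Starting from $A=\emptyset$, we reach a set $L$ of size $r-1$. By Lemma \ref{flag},
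\[
\ell\geq2(r-1)+\dim\C(L)\geq2(r-1)+p+1=\ell+3(p-\alpha).
\]
Thus $p=\alpha$ and $r=\beta$. The forms $X_l,\lambda_l$ $(l\in L)$ are independent, and their common kernel is $\D=\C(L)$, of dimension $\alpha+1$.

The code $\D$ is spanned by the words $d_K:i\mapsto f_K(X_LX_i)$. The proof of Lemma \ref{flag} gives a tree of depth $\alpha-1$ along which the span of the $d_K$ with $K\supseteq J$ decreases strictly. By the same lemma, its dimension drops by exactly one at each step. So, for a leaf $J$, this span is $\PP=\D_J$ and has dimension $2$. By Lemma \ref{cauchy}, it suffices to prove that $\X_J$ is classical. We extend scalars to $\overline{\F}$.

As in Lemma \ref{flag}, choose $a$ in the support of $\PP$ with $d_{J+a}\neq0$. Then choose $a'$ in the support of $d_{J+a}$ with $d_{J+a'}\neq0$. The two words form a basis of $\PP$, and $X_a,X_{a'}$ are independent on $\PP$.

For $l\in L$, let $\Q_l\subseteq\X_J$ be the common kernel of the $X_{l'},\lambda_{l'}$ with $l'\in L-l$. Then
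\[
\dim\Q_l=4,\qquad \X_J/\PP=\bigoplus_{l\in L}\Q_l/\PP.
\]
The nonzero restrictions of the $X_i$ to $\Q_l$ give points of $\mathbb{P}^3$. By \eqref{two}, they do not lie in the union of two planes. Each quadric $Q_c=f_{J+c}(X_{L-l}\,\cdot)$ contains them, and has $X_c$ in its radical.

Hence $Q_a$ and $Q_{a'}$ are cones of rank $3$, each containing the vertex of the other. They are not tangent along their common line, since otherwise their intersection would lie in two planes. In suitable coordinates they are therefore $y_0y_2=y_1^2$ and $y_1y_3=y_2^2$. They meet in that line and a twisted cubic, and they are the only singular members of their pencil.

At least $\ell+1$ labels $c$ have $Q_c\neq0$, while at most $\ell-2$ have $X_c\in\langle X_a,X_{a'}\rangle$ on $\Q_l$. So some $Q_c$ lies outside the pencil. It contains the cubic, for otherwise our points would lie on the line and at four further points, hence in two planes. These three quadrics cut out the cubic, so all the points lie on it.

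We may thus identify $\Q_l$ with the binary cubics, $X_i$ being evaluation at a vector $w_i$. Put $\zeta_l=w_l\neq0$, and denote $2\times2$ determinants by brackets. The words $d_{J+a}$ and $d_{J+a'}$ are the tangent planes of $Q_a$ and $Q_{a'}$ at the point $l$. Hence $\PP$ consists of the multiples of $[w,\zeta_l]^2$. This identifies the plane of the $w_i$ with $\PP^*$, and the restriction of $X_i$ to $\PP$ is
\[
z_i=[w_i,\zeta_l]^2w_i.
\]

If $z_i=0$, then $X_i$ is a multiple of $X_l$ on each $\Q_l$. So on $\X_J$ it is a combination of the $X_l$, which forces $i\in J\cup L$. Outside $J\cup L$, the code $\Q_l$ therefore consists of the words $h(z_i)/[z_i,\zeta_l]^2$ with $\deg h=3$. Words are determined by their entries there, so the $\zeta_l$ are pairwise independent.

Summing over $l$, we see that $\X_J$ consists of the words
\[
h(z_i)\Big/\prod_{l\in L}[z_i,\zeta_l]^2,\qquad \deg h=2\beta-1.
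\]
For $l\in L$, the form $X_l$ vanishes on the words with at most a simple pole at $\zeta_l$. So it is a multiple of $h\mapsto h(\zeta_l)$. Thus $\X_J$ is classical.
\end{proof}

\begin{prop}\label{caseII}
If $\beta\geq\alpha+6$, then $\X$ is classical.
\end{prop}

\begin{proof}
By Proposition \ref{caseI}, we may assume that no syzygy of Theorem \ref{structure}(b) is tangential. For such a syzygy and $|L|=r-2$, put
\[
\rho_{K,L}(i)=f_K(X_LX_i\lambda_i).
\]
By \eqref{tri}, we have $\sum\xi_i\lambda_iX_i=\sum\lambda_i(\xi)X_i^2$ for $\xi\in\X$. So $\rho_{K,L}$ is a word of $\Theta$, and it vanishes on $K\cup L\cup Z$. It is nonzero for some $K,L$. These can be chosen disjoint from $Z$, by \eqref{fK} and because $n-\alpha\geq\max\{k,\ell\}$. Hence $p+r-2+\alpha\leq k-1$, which gives $p=\alpha$ and $r=\beta$.

Let $Z=Z_0+b$ and $Z'=Z_0+b'$ be two leaves continuing the same initial segment $Z_0$. Let $\lambda,\lambda'$ be their syzygies and $\rho,\rho'$ the corresponding words. By Lemma \ref{cauchy}, it suffices to show that $\Theta_{Z_0}$ is classical.

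There is a tree of depth $\beta-2$, avoiding $Z\cup Z'$, for whose leaves $L$ neither $\rho_{\cdot,L}$ nor $\rho'_{\cdot,L}$ vanishes identically. Indeed, suppose that $j\leq\beta-3$ labels have been chosen. By Lemma \ref{flag}, each of the two conditions allows at least $k+\alpha+\beta-2-j$ of the other $n-j$ labels. So at least $3\alpha-1\geq|Z\cup Z'|+2$ labels satisfy both.

Fix such a leaf $L$ and omit it from the notation. It remains to show that $\Theta_{Z_0\cup L}$ is classical.

Put $E'=E\setminus(L\cup Z\cup Z')$. Call $J\subseteq E'$ \emph{live} if $\rho_K\neq0$ for some $K\supseteq J$. We need three facts.

\begin{enumerate}
\item[(1)] \emph{If $J$ is live and $i\in E'\setminus J$, then $\rho_K(i)\neq0$ for some $K\supseteq J$.} Indeed, by \eqref{fK} we can choose $K$ disjoint from $Z+i$. Then the $k-1$ labels of $K\cup L\cup Z$ are all the zeros of $\rho_K$.

\item[(2)] \emph{If $J$ is live and $|J|<\alpha$, then $J+c$ is live for all but at most $\alpha+1$ labels $c\in E'\setminus J$.} Indeed, let $K\supseteq J$ and $\rho_K(i)\neq0$. The words $c\mapsto\rho_{K-a+c}(i)$ of $\Theta$, for $a\in K\setminus J$, are independent. They have at most $k-\alpha+|J|$ common zeros, including $J\cup L$.

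\item[(3)] \emph{Each singleton $\{i\}\subseteq E'$ is live.} Multiplying $\sum\lambda_jX_j^2=0$ by $\pi_{K+i}X_L$ gives $\rho_K(i)+\sum_{a\in K}\rho_{K+i-a}(a)=0$. Now use (1) with $J=\emptyset$.
\end{enumerate}

Fix $i\in E'$. We prove by downward induction on $|J|\leq\alpha-1$ that, whenever $i\notin J$ and $J+i$ is live, there is a scalar $\theta$ such that
\begin{equation}\label{prop}
\rho'_K(i)=\theta\rho_K(i)\qquad\text{for all }K\supseteq J.
\end{equation}

Let $|J|=\alpha-1$. Put $\Sigma=E\setminus(J\cup L\cup Z_0)$, a set of $\alpha+2\beta+2$ labels. Restrict all forms to $\X_{J\cup L}$, which has dimension $R=\beta+2$. Let $I$ be the span of the $X_c^2$, $\lambda_cX_c$ and $\lambda'_cX_c$ with $c\in\Sigma$.

Modulo the squares, the $\ell+2$ products $\lambda_cX_c$ $(c\in\Sigma-b)$ satisfy the $\ell$ independent relations given by $\xi\in\X$. The same holds for $\lambda'$. Thus
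\[
\dim I\leq|\Sigma|+4=2R-1+(\alpha+3).
\]
By Lemma \ref{count}, the forms $\lambda_c,\lambda'_c$ are dependent modulo $X_c$ for at least
\[
|\Sigma|-3(\alpha+3)=2(\beta-\alpha)-7\geq5
\]
labels $c\in\Sigma$.

The words $\rho_{J+a}$ and $\rho'_{J+a}$ lie in the code $\Theta_{J\cup L\cup Z_0}$ of dimension $3$. We regard them as linear forms on the plane containing its arc. The quadratic forms
\[
C(a,a')=\rho_{J+a}\rho'_{J+a'}-\rho_{J+a'}\rho'_{J+a}
\]
vanish at the five points just found. So they are all multiples of one conic. Each $C(a,i)$ vanishes at the point $i$. If all $C(a,i)$ are zero, then so are all $C(a,a')$, because $\rho_{J+i}\neq0$. In either case, every $C(a,a')$ vanishes at $i$. With (1), this gives \eqref{prop}.

Now let $|J|\leq\alpha-2$. For each $a$ with $J+a+i$ live, let $\theta_a$ be the scalar attached to $J+a$. Take two such labels $a,a'$. By (2), there is a label $c$ for which $J+i+c$, $J+a+c$ and $J+a'+c$ are all live, since at most $5\alpha+\beta+3<n$ labels are excluded. Then (1) gives $\theta_a=\theta_c=\theta_{a'}$.

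So \eqref{prop} holds, with a single $\theta$, whenever $K$ contains $J$ and one of at least $2\beta-1$ labels $a$. It holds trivially when $K$ meets $L$. As $3\beta-3\geq k$, it holds for all $K\supseteq J$ by \eqref{fK}. This completes the induction.

By (3), there are scalars $\theta(i)$ with $\rho'_K(i)=\theta(i)\rho_K(i)$ for all $K$ and all $i\in E'$. The supports of two nonzero words of $\Theta$ meet, so the argument of Lemma \ref{flag} shows that the $\rho_K$ span a space of dimension $\alpha+1$. This space is $\Theta_{Z\cup L}$. Likewise, the $\rho'_K$ span $\Theta_{Z'\cup L}$. Thus, on $E'$, multiplication by $\theta$ maps the first code isomorphically onto the second.

Take a systematic generator matrix of $\Theta_{Z_0\cup L}$ with $b,b'$ in the identity block. Denote its rows by $u_b$, $u_{b'}$ and $u_a$. Outside the identity block, we have
\[
\theta u_{b'}=c\,u_b,\qquad \theta u_a=\theta(a)u_a+c_au_b
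\]
for constants $c\neq0$ and $c_a$. Hence $c/u_{b'}=\theta(a)/u_b+c_a/u_a$. Here $c_a\neq0$, because the minors of order two are nonzero. By Lemma \ref{cauchy}(i), the code is classical.
\end{proof}

\begin{thm}\label{main}
Let $q\geq27$ be a power of $3$. If $k$ satisfies \eqref{range}, then every arc of size $q+1$ in $\mathbb{P}^{k-1}(\F_q)$ is a normal rational curve.
\end{thm}

\begin{proof}
Consider the code of the arc and its dual. If the smaller dimension is $m+2$, take that code as $\X$. Then $\beta=2$ and $\alpha=m-1\geq3$, and Proposition \ref{beta2} applies. Otherwise, take the larger code as $\X$. Then $\alpha\geq3$ and $\beta-\alpha\geq6$, and Proposition \ref{caseII} applies.
\end{proof}

By \cite[Theorem 1]{HD}, the same conclusion holds for $2\leq k\leq q-1$ if the characteristic is at least $5$, or if it is $3$ and $\min\{k,q+1-k\}\leq q/3$. This gives the following.

\begin{cor}\label{final}
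Let $q\geq27$ be odd and $2\leq k\leq q-1$. Suppose that some linear $[q+1,k]$ MDS code over $\F_q$ is not equivalent to an extended Reed--Solomon code. Then $q$ is a power of $3$ and
\[
\min\{k,q+1-k\}\in\Bigl\{\frac q3+1,\ \frac{q-3}2,\ \frac{q-1}2,\ \frac{q+1}2\Bigr\}.
\]
\end{cor}

\begin{rem}
The four remaining values reflect limits of the proof, and we know of no exception among them. For $q/3+1$, the hypotheses $\alpha\geq3$, $\beta\geq2$ fail for both the code and its dual. For the other three, Theorem \ref{structure} and Proposition \ref{caseI} are valid. What is missing is the five points supplied by Lemma \ref{count} in the proof of Proposition \ref{caseII}.
\end{rem}

\section{Examples}

\begin{ex}
For $q=81$, the theorem of Han and Duan leaves the ranks $28\leq k\leq54$. Theorem \ref{main} settles $29\leq k\leq38$ and $44\leq k\leq53$. For $q=729$, it settles $236$ of the $243$ open ranks.
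\end{ex}

\begin{ex}
Let $q\geq27$ be a power of $3$. Let $U$ be an $s\times t$ matrix over $\F_q$ all of whose minors are nonzero, where $s+t=q+1$ and $2\leq s\leq t-6$. If $s\neq q/3+1$, then the entrywise inverse of $U$ has rank $2$, by Corollary \ref{final} and Lemma \ref{cauchy}. That is, $U$ is an extended Cauchy matrix, up to scaling rows and columns.
\end{ex}

\begin{ex}
Glynn's arc has $q=9$ and $k=5=q/3+2$. Here $\alpha=\beta=2$ for both the code and its dual, so the index $u=\alpha-3$ in the proof of Theorem \ref{structure}(a) would be negative. For $q\geq27$, one of the two codes has $\alpha\geq3$. Thus, by Theorem \ref{main}, Glynn's arc has no analogue of rank $q/3+2$ over a larger field.
\end{ex}

\end{document}
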